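\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
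\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sg}{\mathrm{g}}
\newcommand{\cp}{\mathrm{c}}
\newcommand{\ul}{\underline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator*{\mean}{mean}

\title[Atiyah-Bott classes for compact Lie groups]{Index theory of the Atiyah-Bott classes for arbitrary compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
We compute the index of the Atiyah-Bott K-theory classes on the moduli stack of principal bundles over a closed Riemann surface, when the structure group is the complexification of an arbitrary compact Lie group. The formula of Teleman and Woodward assumes that the group is connected with free fundamental group, and its gauge theory counterpart, due to Loizides, assumes that the group is simple and simply connected. We remove these hypotheses. The index is a finite sum over pairs consisting of a regular conjugacy class and an irreducible projective representation of the component group of its centralizer. When the identity component is semisimple we also treat each topological type separately. As an application we compute K-theory intersection pairings on moduli spaces of flat connections and of parabolic bundles for such groups.
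\end{abstract}

\maketitle

\section{Introduction}
Let $G_\cp$ be a compact Lie group, not necessarily connected, and let $G$ be its complexification. Fix a closed connected Riemann surface $\Sigma$ of genus $\sg$ and a square root of its canonical bundle $K$. Let $\fM$ be the moduli stack of holomorphic $G$-bundles on $\Sigma$. A representation $V$ of $G$ determines a vector bundle $\sE V$ on $\fM\times\Sigma$. The even Atiyah-Bott classes \cite{AB} are its restriction to a point $y\in\Sigma$ and its direct image along $\Sigma$:
\[ \sE^yV=\sE V|_{\fM\times\{y\}},\qquad \sE^\Sigma V=R\Gamma_\Sigma(\sE V\otimes K^{1/2}). \]

Although $\fM$ has infinite type, the product of any number of these classes with a line bundle of positive level has finite dimensional cohomology. Teleman and Woodward \cite{TW} computed its Euler characteristic, or index, when $G$ is connected and $\pi_1(G)$ is free. For $G$ simple and simply connected, Loizides \cite{L1,L2} proved the same formula for an $L^2$-index attached to flat connections on a surface with $b$ boundary components. He used it to compute K-theory intersection pairings on the associated symplectic quotients. In both cases the answer is a finite sum over regular conjugacy classes, which deforms the Verlinde formula.

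These hypotheses ensure that the centralizer of a regular element is a torus. This fails for $\mathrm{PGL}_n$, $\mathrm{SO}_n$ and $\mathrm{O}_n$, and for such groups there are additional fixed point contributions. Teleman and Woodward expected their method to extend to all compact groups, and noted that explicit formulas would require further calculations. To our knowledge, formulas have been proved only for line bundles and particular classes of groups. In this article we give the formula for every $G$.

We need some terminology. The \emph{level} of a line bundle $\cL$ on $\fM$ is an invariant form $h$ on $\g$, normalized so that $(\det\sE^\Sigma V)^{-1}$ has level $h_V(y,y')=\Tr_V(yy')$. We always assume that
\[ \ell=h+\tfrac12h_\g\quad\text{is positive definite.} \]
For simple simply connected $G$ this is the condition $k>-\mathrm h^\vee$ of \cite{L2}. We call $\cL$ \emph{standard} if
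\[ c_1(\cL)=\int_\Sigma\eta-c_1(\sE^\Sigma V_0)\in H^2(\fM;\bZ) \]
for some $\eta\in H^4(BG;\bZ)$ and some virtual representation $V_0$. For a function $w\colon\pi_0(\fM)\to\bC$, let $\ind_w$ be the sum of the Euler characteristics over the components of $\fM$, weighted by $w$.

An element $f\in G_\cp$ is \emph{regular} if the identity component $T_f$ of its centralizer $G_f$ is a torus. Let $\Gamma_f=G_f/T_f$, and let $\Lambda_f\subset\ft_f$ be the cocharacter lattice. For $u\in fT_f$ define $\nabla\Tr_V(u)\in\ft_f$ and a form $H_V(u)$ on $\ft_f$ by
\[ \ell(\nabla\Tr_V(u),y)=\Tr_V(uy),\qquad H_V(u)(y,y')=\Tr_V(uyy'). \]
Let $f_t$ be the formal curve in $fT_f$ solving $f_t=f\exp(t\nabla\Tr_V(f_t))$, and put
\[ \Theta_t(f)=\frac{\det\big(1-\Ad_{f_t}\big|\,\g/\ft_f\big)}{\det_{\Lambda_f}\big(\ell-tH_V(f_t)\big)}\in\bC[\![t]\!]. \]
The denominator is computed in a basis of $\Lambda_f$.

If $P$ is a $G_f$-bundle, then $f$ is an automorphism of $P$, so it acts on the fiber $\cL_P$ by a scalar $\tau_f(P)$. With $\g_a$ the $a$-eigenspace of $\Ad_f$, define
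\begin{equation}\label{e:phase}
\kappa_f(P)=\prod_{a\ne1}(1-a)^{-\deg P(\g_a)},\qquad \epsilon_f(P)=w(P)\,\tau_f(P)\,\kappa_f(P).
\end{equation}
Suppose that $\cL$ is standard and that $w(P)=\langle\omega,[P]\rangle$ for some $\omega\in H^2(BG;U(1))$, for example $w=1$. Then $\epsilon_f$ is evaluation against a class $\varepsilon_f\in H^2(BG_f;U(1))$, written down in Lemma \ref{l:periodic}. Let $\cF$ be the set of regular conjugacy classes for which $\varepsilon_f$ is trivial on $BT_f$. For $f\in\cF$ the class $\varepsilon_f$ comes from $H^2(\Gamma_f;U(1))$. Let $\Irr(f)$ be the set of irreducible projective representations of $\Gamma_f$ with this multiplier.

Fix representations $V,U_1,\dots,U_b$ and points $x_1,\dots,x_b\in\Sigma$, and form the generating series
\begin{equation}\label{e:F}
\sF=\cL\otimes\exp(t\sE^\Sigma V)\otimes\sE^{x_1}U_1\otimes\cdots\otimes\sE^{x_b}U_b.
\end{equation}

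\begin{theorem}\label{t:main}
Let $G_\cp$ be any compact Lie group. Let $\cL$ be standard with $\ell$ positive definite, and let $w$ be given by a class $\omega\in H^2(BG;U(1))$. Then $\cF$ is finite, and
\[ \ind_w(\sF)=\sum_{f\in\cF}\ \sum_{\pi\in\Irr(f)}\Big(\frac{(\dim\pi)^2}{|\Gamma_f|^2}\,\Theta_t(f)\Big)^{1-\sg}\prod_{j=1}^b\Tr_{U_j}(f_t). \]
\end{theorem}

For $G$ simple and simply connected, every $\Gamma_f$ is trivial. The right hand side is then the sum in \cite[Theorem 1.2]{L2}, with $H_V$ normalized as in the computation of \cite[Section 6.3]{L2}. For $G$ finite it is the Dijkgraaf-Witten partition function of $\Sigma\times S^1$. For $G$ connected, Fourier inversion in $\omega\in\Hom(\pi_1(G),U(1))$ gives the index on each component of $\fM$. In the semisimple case the line bundle need not be standard, nor extend to the other components.

\begin{theorem}\label{t:component}
Suppose that $G^0$ is semisimple. Let $\fN$ be a connected component of $\fM$, and let $\cL$ be any line bundle on $\fN$ having a level with $\ell$ positive definite. Then
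\[ \chi(\fN,\sF)=\sum_f Z_f\,\Theta_t(f)^{1-\sg}\prod_{j=1}^b\Tr_{U_j}(f_t). \]
The sum runs over the regular conjugacy classes of $G_\cp$ and has finitely many non-zero terms. The coefficient $Z_f$ is the average \eqref{e:Z} of the phases \eqref{e:phase}, with $w$ the indicator function of $\fN$.
\end{theorem}

Both results are cases of Theorem \ref{t:general}. Theorem \ref{t:odd} adds the odd Atiyah-Bott classes, and contains the Teleman-Woodward formula. Section \ref{s:flat} gives the application to intersection pairings.

For line bundles and non-simply connected groups, the closest earlier results are those of Pantev \cite{Pa}, Beauville \cite{Bea}, Alekseev-Meinrenken-Woodward \cite{AMW} and Meinrenken \cite{Me}. Verlinde formulas for twisted conformal blocks, which bear on disconnected groups, were proved by Deshpande and Mukhopadhyay \cite{DM}. On the topological side, the Verlinde ring of a general compact group is treated by Freed, Hopkins and Teleman \cite{FHT}. Deformed sums for non-simply connected groups have been derived in physics by gauging one-form symmetries \cite{GPRS,CFK}.

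We work throughout with the holomorphic index of \cite{TW}, and do not construct an analogue of the $L^2$-index of \cite{L2} for general $G$. Nor do we treat boundary holonomies outside the identity component.

The outline of the proof is that of Teleman and Woodward: use an affine Weyl symmetry to discard singular conjugacy classes, localize at the regular ones, and sum over a lattice. Each step has to be redone on every component of $G$. Section 2 contains preliminaries. Section 3 shows that singular classes do not contribute. Section 4 localizes the index to bundles whose structure group is a finite extension of a torus. It does so algebraically, by comparing a quotient by $G$ with a quotient by a Cartan subgroup in the spirit of \cite{ES,Ma}. The fixed loci are Prym varieties in place of Jacobians. Section 5 shows that, after summing over degrees, their volumes lose all dependence on the monodromy. This is why a finite gauge theory for $\Gamma_f$ appears in Theorem \ref{t:main}.

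As an example, take $G=\mathrm{PGL}_2$ and $\cL=(\det\sE^\Sigma\g)^{-k}$, so that $\ell=2k+1$ on the generator of the cocharacter lattice. Use the positive root $u$ as a coordinate on the maximal torus, and write $\Tr_V=\sum n_mu^m$. For $\omega=\pm1$ the set $\cF$ is given by $u^\ell=-\omega$, $u\neq1$. The solution $u=-1$ has centralizer $\mathrm O_2$. With $u_j=e^{\pi\mathrm ij/\ell}$, the index of $\cL\otimes\exp(t\sE^\Sigma V)\otimes\sE^yU$ on the component of degree $d\in\bZ/2$ is
\[ \frac12\sum_{j=1}^{\ell-1}(-1)^{d(j+1)}\Theta_t(u_j)^{1-\sg}\Tr_U(u_{j,t})+\Big(\ell-t\sum_m(-1)^mm^2n_m\Big)^{\sg-1}\Tr_U(-1). \]
For $k=0$ and $V=\g$ this is $(1+2t)^{\sg-1}\Tr_U(-1)$. The tangent complex $(\sg-1)\sE^y\g-\sE^\Sigma\g$ therefore has index $3-3\sg$, as one expects from deforming the curve.

\bigskip

\noindent\textbf{Notation.} The identity component of $G$ is $G^0$. Cocharacters are regarded as elements of $\g$ with integer eigenvalues, and positivity of a form refers to the real span of the cocharacters of a maximal torus. A subscript $\cp$ denotes intersection with $G_\cp$. Compact groups and their cosets carry the invariant probability measure. We fix a point $x\in\Sigma$ distinct from the $x_j$, with local coordinate $z$. A \emph{framing} of a bundle is a trivialization of its fiber at $x$. The line bundle $\cL$ need only be defined on the components where $w\neq0$, and the other components are ignored.

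\section{The index of the Atiyah-Bott classes}

\subsection{Levels}
Identify $H^4(BG;\bQ)$ with the $G$-invariant symmetric forms on $\g$ that are rational on cocharacters, so that $-\ch_2(V)$ corresponds to $h_V$. A line bundle has \emph{level} $h$ if $c_1(\cL)=\int_\Sigma h$ in rational cohomology. The forms $h_V$ span $H^4(BG;\bQ)$. Hence any quantity that is linear in the rational Chern class, such as the weight of a cocharacter or the degree on a curve, can be computed from the bundles $(\det\sE^\Sigma V)^{-1}$. We refer to this as computing \emph{by linearity}.

\subsection{The Harder-Narasimhan stratification}\label{s:HN}
For a rational cocharacter $\xi$, let $L$ be its centralizer in $G$. Let $\mathfrak u_\pm$ be the sums of its positive and negative eigenspaces in $\g$. An $L$-bundle is \emph{semistable of slope $\xi$} if every $L$-module on which $\xi$ acts by a scalar $s$ gives a semistable vector bundle of slope $s$. We use three known facts.

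\begin{enumerate}
\item[(HN1)] Every $G$-bundle has a canonical reduction to the parabolic subgroup of some $\xi$, unique up to conjugacy, whose Levi quotient is semistable of slope $\xi$. This defines a $\Theta$-stratification of $\fM$. Its centers $\fZ$ are the connected components of the stacks of semistable $L$-bundles of slope $\xi$. The slopes have bounded denominators, and the strata with $|\xi|\le R$ form an open substack of finite type. See \cite{AB,Beh}, and \cite{HH} for disconnected groups.
\item[(HN2)] Each center has a projective good moduli space \cite[Theorem 1.1]{ORT}.
\item[(HN3)] On $\fZ$ put $\nu_\pm=R\Gamma_\Sigma(\sE\mathfrak u_\pm)[1]$. Then $\nu_-$ is a vector bundle. Put
\[ e_\fZ=\Sym(\nu_+^\vee\oplus\nu_-)\otimes\det\nu_-\,[-\operatorname{rank}\nu_-]. \]
For a perfect complex $F$, the local cohomology along the stratum has a filtration with associated graded $R\Gamma(\fZ,F\otimes e_\fZ)$. Only the part of $\xi$-weight zero contributes. See \cite{Te}, \cite[Section 1]{TW} and \cite{HL}.
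\end{enumerate}

The complex $e_\fZ$ is the inverse of $\lambda_{-1}(\nu_+^\vee+\nu_-^\vee)$, expanded in decreasing $\xi$-weights. Each of its weight spaces is a perfect complex.

By Riemann-Roch, $\det\nu_-$ has weight $-\frac12h_\g(\xi,\xi)+O(|\xi|)$. By linearity, $\cL$ has weight $-h(\xi,\xi)$. An Atiyah-Bott class has weights $O(|\xi|)$. So if $F$ is a product of $\cL$ with Atiyah-Bott classes, then
\begin{equation}\label{e:weights}
\text{all weights of }F\otimes e_\fZ\text{ are at most }-\ell(\xi,\xi)+O(|\xi|).
\end{equation}
Only finitely many strata contribute. Thus $R\Gamma(\fM,F)$ is finite dimensional, and
\begin{equation}\label{e:nonab}
\ind_w(F)=\sum_\fZ w(\fZ)\,\chi(\fZ,F\otimes e_\fZ).
\end{equation}

\subsection{Cartan subgroups}\label{s:Cartan}
We recall some structure theory from \cite{Se,St,We}. Let $C$ be a component of $G$, and let $[C]$ be the union of its conjugates. Choose $\sigma\in C\cap G_\cp$ and a maximal torus $T$ of $G_\sigma^0$ compatible with $G_\cp$. Let $\Lambda$ be its cocharacter lattice, and put
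\[ S=\sigma T,\qquad \wh S=T\langle\sigma\rangle,\qquad N=N_G(S),\qquad W=N/T. \]
The group $\wh S$ is diagonalizable with identity component $T$, and $W$ is finite. The $W$-orbits in $S$ correspond bijectively to the semisimple conjugacy classes in $[C]$. For every $u\in S$, the torus $T$ is maximal in $G_u^0$. If $u$ is regular, then $G_u\subset N$ and $\Gamma_u$ is the stabilizer of $u$ in $W$.

The centralizer $\bT$ of $T$ in $G^0$ is a maximal torus, and it lies in a $\sigma$-stable Borel subgroup $B$. The $\sigma$-fixed elements of the Weyl group of $G^0$ lift to $W$. For each $\sigma$-orbit of simple ideals $\g_1,\dots,\g_m$, they act irreducibly on $\ft\cap\bigoplus\g_i$.

There is a regular class function $D$ on $G$ that restricts on each $S$ to $D(u)=\det(1-\Ad_u|\,\g/\ft)$. Its zeros in $S$ are the \emph{singular}, that is non-regular, elements. For a class function $\phi$ supported on $[C]$, the Weyl integration formula is
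\begin{equation}\label{e:Weyl}
\int_{G_\cp}\phi=\frac1{|W|}\int_{S_\cp}\phi D.
\end{equation}

\subsection{Phases}\label{s:phases}
A framed $N$-bundle has a monodromy $\rho\colon\pi_1(\Sigma,x)\to W$. This defines local systems $\ul\Lambda$ and $\ul\ft$ on $\Sigma$. A superscript $\rho$ denotes invariants, and $\Lambda_\rho=H^2(\Sigma;\ul\Lambda)$ denotes coinvariants.

By the exponential sequence, $H^2(\Sigma;\ul\Lambda\otimes\cO^*)=0$, so every $\rho$ occurs. Up to changing the framing by $T$, the bundles with monodromy $\rho$ form a torsor under $H^1(\Sigma;\ul\Lambda\otimes\cO^*)$. Their topological types therefore form a torsor $\cT_\rho$ under $\Lambda_\rho$. An element $\gamma\in\Lambda$ acts by the Hecke modification $P\mapsto P(\gamma)$ at $x$. The bundles of type $P$ form a torsor $A_P$ under the abelian variety $H^1(\Sigma;\ul\Lambda\otimes\cO)/H^1(\Sigma;\ul\Lambda)$.

On the finite cover defined by $\rho$, the bundle $P$ becomes a $T$-bundle. Its degree divided by the degree of the cover is the \emph{slope} $\xi_P\in\ft^\rho$. We have $\xi_{P(\gamma)}=\xi_P+\bar\gamma$, where $\bar\gamma$ is the projection of $\gamma$ to $\ft^\rho$.

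If $f\in S^\rho_\cp$ is regular, then these are the $G_f$-bundles with monodromy $\rho$, and $\epsilon_f$ is a function on $\cT_\rho$.

\begin{definition}
The pair $(\cL,w)$ is \emph{periodic} if, for every regular $f\in G_\cp$ and every $\rho\colon\pi_1(\Sigma,x)\to\Gamma_f$, there is a subgroup $\Lambda'\subset\Lambda_\rho$ of finite index such that $\epsilon_f$ is a constant multiple of a unitary character on each $\Lambda'$-orbit in $\cT_\rho$.
\end{definition}

The mean of such a function over an orbit is its constant value if the character is trivial, and is zero otherwise. Its mean over $\cT_\rho$ is the average of the means over the finitely many orbits. For a periodic pair, put
\begin{equation}\label{e:Z}
Z_f=\frac1{|\Gamma_f|}\sum_{\rho\colon\pi_1(\Sigma,x)\to\Gamma_f}\ \mean_{P\in\cT_\rho}\,\epsilon_f(P).
\end{equation}

\begin{lemma}\label{l:periodic}
The pair $(\cL,w)$ is periodic in each of the following cases.
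\begin{enumerate}[\upshape(i)]
\item $\cL$ is standard and $w$ is given by $\omega\in H^2(BG;U(1))$. In this case $Z_f=0$ for $f\notin\cF$, and $Z_f=\sum_{\pi\in\Irr(f)}(\dim\pi/|\Gamma_f|)^{2-2\sg}$ for $f\in\cF$.
\item $G^0$ is semisimple, $\cL$ has a level, and $w$ is arbitrary.
\item $G$ is connected with $\pi_1(G)$ free, $\cL$ has a level, and $w=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We exhibit each factor of $\epsilon_f$ as a homomorphism $H_2(BG_f;\bZ)\to U(1)$ evaluated on $[P]$. Their product is the class $\varepsilon_f$. For $w$, restrict $\omega$ to $BG_f$. Since $\g_{1/a}\simeq\g_a^*$, we have
\[ \kappa_f(P)=\prod_{\operatorname{Im}a>0}(-a)^{-\deg P(\g_a)}, \]
which has the required form.

For $\tau_f$, let $A$ be the closure in $G_\cp$ of the group generated by $f$. The character of $A$ on $\cL_P$ is the pullback of $c_1(\cL)$ to $H^2(BA;\bZ)$. The term $V_0$ contributes $\prod_aa^{-\deg P(V_{0,a})}$, where $V_{0,a}$ is the $a$-eigenspace of $f$. For the term $\eta$, pull back along the multiplication map $BA\times BG_f\to BG$. Slant product gives a homomorphism $H_2(BG_f;\bZ)\to H^2(BA;\bZ)=\Hom(A,U(1))$, which we evaluate at $f$.

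Since $[P(\gamma)]=[P]+\gamma$ in $H_2(BG_f;\bZ)$, the pair is periodic with $\Lambda'=\Lambda_\rho$. All the means vanish unless $\varepsilon_f$ is trivial on $BT_f$. As $H^1(BT_f;U(1))=0$, the Serre spectral sequence gives an exact sequence
\[ 0\to H^2(\Gamma_f;U(1))\to H^2(BG_f;U(1))\to H^2(BT_f;U(1)). \]
So for $f\in\cF$ we have $Z_f=|\Gamma_f|^{-1}\sum_\rho\langle\rho^*\varepsilon_f,[\Sigma]\rangle$. The twisted Frobenius-Mednykh formula \cite{Tu} says that this equals $\sum_\pi(\dim\pi/|\Gamma_f|)^{2-2\sg}$.

(ii) Let $\Pi\subset\Lambda_f$ be the intersection with the coroot lattice, a subgroup of finite index. Trivialize $P$ on the formal disk at $x$. Regluing gives an $f$-equivariant map from the neutral component $\mathrm{Gr}$ of the affine Grassmannian to $\fM$. For $\gamma\in\Pi$, the bundles $P$ and $P(\gamma)$ are the images of two $f$-fixed points that do not depend on $P$. In particular $w(P)=w(P(\gamma))$.

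The Picard group of $\mathrm{Gr}$ is free and is detected by the first Chern class \cite{KNR}. So the pullback of $\cL$ is determined by $h$. Two lifts of $f$ to this line bundle differ by a constant. Hence $\tau_f(P(\gamma))/\tau_f(P)$ is independent of $P$, and is therefore a unitary character of $\Pi$. The factor $\kappa_f$ is handled as in (i). Take for $\Lambda'$ the image of $\Pi$.

(iii) Here $G_f=T_f$. By linearity $\tau_f(P)=f^{-h(\xi_P,\cdot)}$, and this is a character of $\cT_1=\Lambda_f$.
\end{proof}

\section{Affine Weyl group symmetry}\label{s:Hecke}
From now on we fix $n\geq1$ and compute modulo $t^n$. Put $\Bbbk=\bC[t]/(t^n)$ and $\cR=\Bbbk\otimes R(G)=\Bbbk\otimes\cO(G)^G$. With $\sF$ as in \eqref{e:F}, define
\[ I\colon\cR\to\Bbbk,\qquad I(\phi)=\ind_w(\sF\otimes\sE^x\phi). \]
Our aim is to compute $I(1)$. Let $\Ann(I)$ be the ideal of all $a$ such that $I(a\phi)=0$ for every $\phi$. The following result says that $I$ has no singular points in its support.

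\begin{proposition}\label{p:regular}
$\Ann(I)+D\cR=\cR$.
\end{proposition}

\subsection{Induction from a Borel subgroup}
Fix a component $C$ and use the notation of Section \ref{s:Cartan}. Put $\wh B=B\langle\sigma\rangle$ and $\wh\bT=\bT\langle\sigma\rangle$. Let $\fn$ be the Lie algebra of the unipotent radical of $B$.

Let $\bar S$ be the quotient of $\sigma\bT$ by $\bT$-conjugation. The map $S\to\bar S$ is a finite \'etale cover, and it is $W$-equivariant. The ring $\cR_B=\Bbbk\otimes\cO(\bar S)$ is the direct factor of $\Bbbk\otimes R(\wh B)$ consisting of class functions supported on $\sigma B$. Its elements are linear combinations of one-dimensional characters of $\wh B$. It contains $\delta=\det(1-\Ad|\,\fn)$, which vanishes at every singular element of $S$.

Let $\fM_B\to\fM$ be the $G/\wh B$-bundle of reductions of the fiber at $x$. For $\psi\in\cR_B$, let $I_B(\psi)$ be the $w$-weighted index on $\fM_B$ of $\sF$ twisted by $\psi$. Then $I_B=I\circ\Ind$, where $\Ind\colon\cR_B\to\cR$ is holomorphic induction, an $\cR$-linear map. By the Atiyah-Bott fixed point formula on $G/\wh B$, the function $\Ind\psi$ is supported on $[C]$, and
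\begin{equation}\label{e:ind}
(\Ind\psi)|_S=\frac1{[N\cap\wh\bT:T]}\sum_{v\in W}v(\psi/\delta).
\end{equation}

For $v\in W$, write $\fn=\fn_0\oplus\fn_1$ with $\fn_0=\fn\cap v\fn$ and $\fn_1$ the sum of the remaining root spaces. Then $v\fn\simeq\fn_0\oplus\fn_1^*$, so $\delta/v\delta=\pm\det(\Ad|\,\fn_1)$ is a unit. Equation \eqref{e:ind} gives
\begin{equation}\label{e:finiteW}
I_B(\psi)=I_B\big((\delta/v\delta)\cdot v\psi\big).
\end{equation}
In particular the ideal $\Ann(I_B)$ is $W$-stable.

\subsection{Hecke correspondences}
The next lemma adapts \cite[Section 3]{TW} to the component $C$.

\begin{lemma}\label{l:Hecke}
For every $\gamma$ in a subgroup of finite index of $\Lambda\cap[\g,\g]$, the ideal $\Ann(I_B)$ contains an element $\Phi_\gamma-1$ with
\[ \Phi_\gamma(u)=\chi_\gamma(u)\exp\big(t\Tr_V(u\gamma)\big). \]
Here $\chi_\gamma\in\cO(\bar S)$ is a unit satisfying $\chi_\gamma(u\exp y)=\chi_\gamma(u)e^{-\ell(\gamma,y)}$ for $y\in\ft$.
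\end{lemma}

\begin{proof}
The elements $\gamma\in\Lambda$ with this property form a $W$-stable subgroup. Let $\g_1,\dots,\g_m$ be a $\sigma$-orbit of simple ideals, with highest roots $\theta_i$ and dual Coxeter number $\mathrm h^\vee$. By the irreducibility recalled in Section \ref{s:Cartan}, it suffices to treat $\gamma=\sum\theta_i^\vee$.

Replacing $\sigma$ by another element of $S$, we may assume that $\sigma^m$ acts trivially on the root space $\g_{\theta_1}$. Then $\sigma$ centralizes a diagonal $\mathrm{SL}_2$ in the product of the root subgroups of the $\theta_i$. The Weyl element $s_0$ of this $\mathrm{SL}_2$ lies in $N$, and defines an involution $s\in W$. Let $\vartheta$ be the character of $\wh\bT$ on $\bigotimes_i\g_{\theta_i}$. It restricts to $\sum\theta_i$ on $\bT$, and $\vartheta(\sigma)=1$. For every character $\mu$ of $\wh\bT$,
\[ s\mu=\mu\,\vartheta^{-\langle\mu,\theta_1^\vee\rangle}. \]

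Let $\fM_\infty$ parametrize bundles trivialized on the formal disk at $x$. It carries an action of $G(\!(z)\!)$ by regluing. We have $\fM_B=\fM_\infty/\cI$, where $\cI\subset G[\![z]\!]$ is the preimage of $\wh B$. Let $\cP$ be generated by $\cI$ and the root subgroups of the $z^{-1}\g_{\theta_i}$. It contains $\dot s=z^{-\gamma}s_0$. The projection
\[ p\colon\fM_B\to\fM_\infty/\cP \]
has fibers $(\mathbb P^1)^m$, whose factors are permuted cyclically by $\sigma$. The tensor product of the cotangent bundles of the factors is the line bundle of $\vartheta^{-1}$. So the line bundle of $\mu$ has degree $\langle\mu,\theta_1^\vee\rangle$ on each factor. The function $w$ and the bundles $\sE^{x_j}U_j$ descend along $p$.

The $\cP$-translates of $V[\![z]\!]$ span a $\cP$-stable lattice $\mathbb V\subset V(\!(z)\!)$. Modify $\sE V$ at $x$ using $\mathbb V$, and take the direct image along $\Sigma$ as before. This gives a perfect complex $\sE'$ on $\fM_\infty/\cP$, and an exact triangle shows that
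\[ \sE^\Sigma V=p^*\sE'-\upsilon,\qquad \upsilon=[\mathbb V/V[\![z]\!]]\in R(\wh\bT). \]
Since $\dot s$ preserves $\mathbb V$ and carries $V[\![z]\!]$ to $z^{-\gamma}V[\![z]\!]$,
\begin{equation}\label{e:upsilon}
(\upsilon-s\upsilon)(u)=\Tr_V(u\gamma).
\end{equation}
Taking determinants in \eqref{e:upsilon} shows that $(\det\sE^\Sigma V)^{-1}$ has degree $\frac12h_V(\theta_1^\vee,\theta_1^\vee)$ on each factor $\mathbb P^1$. By linearity, $\cL$ has degree $k=\frac12h(\theta_1^\vee,\theta_1^\vee)$.

Recall Demazure's isomorphism \cite{De}. If a line bundle has degree $d\geq-1$ on the fibers of a $\mathbb P^1$-bundle, then twisting it by the $(d+1)$-st power of the relative cotangent bundle shifts its direct image by one degree. The isomorphism is canonical, so we may apply it to all $m$ factors at once, with $d=k+\langle\mu,\theta_1^\vee\rangle$. It shows that $Rp_*(\cL\otimes\mu)$ and $Rp_*(\cL\otimes\vartheta^{-k-1}s\mu)$ agree, up to a shift by $m$ and the sign character of the permutation of the factors. For $d<-1$, exchange the roles of the two line bundles.

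On the coset of $\sigma$ the total sign is $(-1)^m(-1)^{m-1}=-1$. So if $F$ is a tensor product of copies of $\sE'$ and of the $\sE^{x_j}U_j$, and $\psi\in\cR_B$, then
\[ \ind_w(\cL\otimes p^*F\otimes\psi)=-\ind_w(\cL\otimes p^*F\otimes\vartheta^{-k-1}s\psi). \]
All these complexes have finite dimensional cohomology by Section \ref{s:HN}. Substitute $\exp(t\sE^\Sigma V)=p^*\exp(t\sE')\cdot e^{-t\upsilon}$ and use \eqref{e:upsilon}. The result is
\[ I_B(\psi)=-I_B\big(\vartheta^{-k-1}e^{t\Tr_V(u\gamma)}\,s\psi\big). \]

The positive roots made negative by $s$ sum to $(\mathrm h^\vee-1)\sum\theta_i$. So $\delta/s\delta$ is a constant multiple of $\vartheta^{\mathrm h^\vee-1}$. Combining the last display with \eqref{e:finiteW} gives $I_B(\psi)=I_B(\Phi_\gamma\psi)$, where $\Phi_\gamma$ is a non-zero constant multiple of $\vartheta^{-k-\mathrm h^\vee}e^{t\Tr_V(u\gamma)}$. Finally $(k+\mathrm h^\vee)\sum\theta_i=\ell(\gamma,\cdot)$.
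\end{proof}

\begin{proof}[Proof of Proposition \ref{p:regular}]
By the Nullstellensatz, it suffices to find, for each singular $f\in S$, an element of $\Ann(I)$ that is non-zero at $f$ modulo $t$.

Choose a root $\beta$ of $G_f^0$ with respect to $T$. The hypersurface $S_\beta=f\cdot(\ker\beta)^0$ consists of singular elements, so $\delta$ vanishes on it. It is fixed pointwise by the reflection $s_\beta\in W$. Let $\gamma$ be a non-zero multiple of $\beta^\vee$ to which Lemma \ref{l:Hecke} applies. Since $s_\beta\gamma=-\gamma$, we have $\Tr_V(u\gamma)=0$ on $S_\beta$, and $\ell(\gamma,\cdot)$ vanishes on the Lie algebra of $\ker\beta$. Thus $\Phi_\gamma$ is constant on $S_\beta$, with a value in $\bC^*$.

If this value is not $1$, then $\Phi_\gamma-1$ is a unit near $f$. If it is $1$, then $\Phi_\gamma-1$ is a local equation for $S_\beta$, because $\ell(\gamma,\gamma)\neq0$. In either case $\Phi_\gamma-1$ divides $\delta$ near $f$. As $S\to\bar S$ is \'etale, the same holds near the image $\bar f\in\bar S$.

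Hence $\delta\psi\in\Ann(I_B)$ for some $\psi\in\cR_B$ with $\psi(\bar f)\neq0$ modulo $t$. Multiplying by a further function, we may assume that $\psi$ vanishes at the other points of $W\bar f$. Then $a=\Ind(\delta\psi)$ satisfies $I(a\phi)=I_B(\delta\psi\phi)=0$ for all $\phi$. By \eqref{e:ind}, $a(f)\neq0$ modulo $t$.
\end{proof}

\section{Localization at regular elements}\label{s:loc}
We keep a component $C$ fixed. Let $\wh D\in\bC\otimes R(\wh S)$ equal $D$ on $S$ and zero on the other components of $\wh S$. K-groups in this section are those of coherent sheaves, with complex coefficients.

\subsection{Varieties with a projective quotient}
\begin{lemma}\label{l:GIT}
Let $Y$ be a smooth $G$-variety with a projective good quotient. Let $i\colon Y'\hookrightarrow Y$ be the union of the fixed loci of the regular elements of $S$. There is an integer $r$, depending only on $Y$, with the following property. For every $G$-equivariant class $F$ on $Y$ there is an $\wh S$-equivariant class $F'$ on $Y'$ such that $i_*F'=\wh D^rF$ and
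\[ \chi(Y/G,\,D^r\phi F)=\frac{[\wh S:T]}{|W|}\,\chi(Y'/\wh S,\,\wh D\phi F') \]
for all class functions $\phi$ supported on $[C]$.
\end{lemma}

\begin{proof}
The action of $\wh S$ has finitely many stabilizers, so $Y'$ is closed. Let $M$ be the quotient, with ample line bundle $\cO_M(1)$. Since $Y\to M$ is affine, $Y$ embeds equivariantly as a closed subvariety of a vector bundle $R\otimes\cO_M(a)$, for some $G$-module $R$.

Let $\bar Y$ be its closure in the projective completion, and let $\partial$ be the divisor at infinity. The line bundle $\cH=\cO(\partial)\otimes\cO_M(a')$ is ample for $a'\gg0$. An invariant section of $\cH^m$ restricts on $Y$ to the pullback of a section of $\cO_M(ma')$, so it vanishes on $\partial$. The $G$-semistable locus of $\bar Y$ is therefore exactly $Y$. Let $Y_S\supset Y$ be the $\wh S$-semistable locus, and extend $F$ to a class $\bar F$ on $\bar Y$.

Apply \eqref{e:Weyl} to the character $\chi(\bar Y,\bar F\otimes\cH^m)$. This gives
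\[ \chi(\bar Y,\phi\bar F\otimes\cH^m)^G=\frac{[\wh S:T]}{|W|}\,\chi(\bar Y,\wh D\phi\bar F\otimes\cH^m)^{\wh S}. \]
For $m\gg0$, Serre's theorems on $\bar Y$ and on the two quotients allow us to replace $\bar Y$ by $Y$ on the left and by $Y_S$ on the right. The resulting Euler characteristics are quasi-polynomial in $m\in\bZ$, because a power of $\cH$ descends to each quotient. So the identity holds for $m=0$:
\begin{equation}\label{e:Martin}
\chi(Y/G,\phi F)=\frac{[\wh S:T]}{|W|}\,\chi(Y_S/\wh S,\wh D\phi\bar F).
\end{equation}

We claim that a point $y\in Y_S$ fixed by a regular $u\in S$ lies in $Y$. Let $A$ be the Zariski closure of $\langle u\rangle$. Its normalizer $N_G(A)$ has identity component $T$. Some $\wh S$-invariant section is non-zero at $y$. So, after replacing $\cH$ by a power, $A$ fixes a lift $\hat y$ of $y$ to the affine cone $X$.

By Luna's theorem \cite{Lu}, the map $X^A/\!/N_G(A)\to X/\!/G$ is finite. Its fiber over the vertex is finite and stable under scaling, so consists of the vertex alone. If $y$ were $G$-unstable, then $0$ would lie in the closure of $N_G(A)\hat y$, hence in that of $T\hat y$. This contradicts $y\in Y_S$, and proves the claim.

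Thus $Y'$ is closed in $Y_S$, and $\wh D$ vanishes on the stabilizer of every point of $Y_S\setminus Y'$. By Thomason's concentration theorem \cite{Th}, some power $\wh D^r$ annihilates the $\wh S$-equivariant K-group of $Y_S\setminus Y'$. So $\wh D^r\bar F$ is the direct image of a class $F'$ on $Y'$. Now use \eqref{e:Martin} with $D^r\phi$ in place of $\phi$.
\end{proof}

\subsection{The fixed point locus}
For a center $\fZ$, let $Y_\fZ\to\fZ$ be the $G$-torsor of framings of the induced $G$-bundle. An automorphism of a semistable $L$-bundle is determined by its value at $x$. Indeed, it is a section of a semistable vector bundle of degree zero, and a non-zero section of such a bundle has no zeros. So $Y_\fZ$ is a smooth algebraic space. It is affine over the projective good moduli space of $\fZ$, and Lemma \ref{l:GIT} applies to it.

The exponent $r$ can be chosen independently of $\fZ$. To see this, note that up to conjugacy there are finitely many groups $L$. Modification by a central cocharacter of $L$, at a point other than $x$, is an isomorphism of the corresponding $G$-varieties. The slopes have bounded denominators, so they fall into finitely many classes modulo such cocharacters. Each slope gives finitely many components. Hence the $Y_\fZ$ fall into finitely many isomorphism classes.

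Call $\rho\colon\pi_1(\Sigma,x)\to W$ \emph{regular} if $S^\rho$ contains a regular element. For $P\in\cT_\rho$, let $Y_P$ be the variety of framed $N$-bundles of type $P$.

\begin{lemma}\label{l:fixed}
The disjoint union of the $Y'_\fZ$ over all centers is the disjoint union of the $Y_P$, over all regular $\rho$ and all $P\in\cT_\rho$. The stabilizer in $\wh S$ of each point of $Y_P$ is $\wh S^\rho$, and $Y_P/\wh S$ is an $\wh S^\rho$-gerbe over $A_P$.
\end{lemma}

\begin{proof}
A point of $\coprod Y_\fZ$ is a framed $G$-bundle together with a rational cocharacter $\xi$ of its automorphism group. The condition is that, in every associated vector bundle, the $s$-eigenbundle of $\xi$ is semistable of slope $s$.

The point is fixed by a regular $u\in S$ exactly when $u$ extends to an automorphism commuting with $\xi$. This extension is unique, and hence semisimple. Its value at every point of $\Sigma$ is conjugate to $u$, since any map $\Sigma\to G/\!/G$ is constant. It therefore defines a framed reduction $P$ to $G_u\subset N$. Then $\xi$ is a cocharacter of $T^\rho$, and the condition on slopes says that $\xi=\xi_P$.

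Conversely, a $G_u$-bundle becomes a $T$-bundle on a finite \'etale cover. So together with its slope it defines a fixed point. These constructions work in families. Thus the fixed locus of $u$ is the union of those $Y_P$ for which $u\in S^\rho$.

If a point is fixed by two regular elements of $S$, then their extensions commute, by uniqueness. They therefore define the same $N$-bundle, and the union is disjoint. Similarly, an element of $T$ fixes a point of $Y_P$ exactly when it extends to an automorphism of the $G_u$-bundle, that is, when it lies in $T^\rho$. Since $\wh S=T\langle u\rangle$, the last assertion follows.
\end{proof}

\subsection{Chern characters}
Let $T_1\subset T$ be the subtorus whose Lie algebra $\ft_1$ is the $\rho$-stable complement of $\ft^\rho$. It acts on $Y_P$ with finite stabilizers and quotient $A_P$, so $H^*_{T_1}(Y_P;\bC)=H^*(A_P;\bC)$. Decompose an $\wh S$-equivariant class $F$ on $Y_P$ according to the characters $\mu$ of $\wh S^\rho$, and put
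\[ \Ch^u(F)=\sum_\mu\mu(u)\ch_{T_1}(F_\mu)\in H^*(A_P;\bC),\qquad u\in\wh S^\rho. \]
This is multiplicative in $F$. The invariant summand descends to $A_P$, whose Todd class is trivial. Hence
\begin{equation}\label{e:RR}
\chi(Y_P/\wh S,F)=\int_{\wh S^\rho_\cp}du\int_{A_P}\Ch^u(F).
\end{equation}

On the cover defined by $\rho$, the universal bundle is a $T$-bundle. Its Chern class descends to the class
\[ \xi_P[\mathrm{pt}]+\zeta\in H^2(A_P\times\Sigma;\ul\ft). \]
Here $\zeta\in H^1(A_P)\otimes H^1(\Sigma;\ul\ft)$ is the canonical element. The remaining K\"unneth component lies in $H^2(A_P)\otimes\ft^\rho$, and it vanishes because the fiber at $x$ has structure group $T_1$.

For a $\rho$-invariant symmetric form $Q$ on $\ft$, put
\[ \Omega(Q)=-\tfrac12\int_\Sigma Q(\zeta,\zeta)\in H^2(A_P). \]
Let $V'$ be a representation of the preimage in $N$ of the image of $\rho$. Riemann-Roch along $\Sigma$ gives
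\begin{equation}\label{e:Ch}
\Ch^u(\sE^yV')=\Tr_{V'}(u),\qquad \Ch^u(\sE^\Sigma V')=\Tr_{V'}(u\xi_P)-\Omega(H_{V'}(u)).
\end{equation}
Let $\nu=R\Gamma_\Sigma(\sE(\g/\ft))[1]$ be the virtual normal bundle of the stack of $N$-bundles in $\fM$.

\begin{lemma}\label{l:integrand}
For regular $u\in S^\rho$,
\begin{equation}\label{e:integrand}
\frac{w(P)\Ch^u(\sF)}{\Ch^u\lambda_{-1}(\nu^\vee)}=\epsilon_u(P)\,e^{t\Tr_V(u\xi_P)}\,D(u)^{1-\sg}\,e^{\Omega(\ell-tH_V(u))}\prod_j\Tr_{U_j}(u).
\end{equation}
Moreover, for $y\in\ft^\rho$,
\begin{equation}\label{e:character}
\epsilon_{u\exp y}(P)=\epsilon_u(P)\,e^{-\ell(y,\xi_P)}.
\end{equation}
In particular $\epsilon_u(P)$ extends to a regular function on each component of $S^\rho$ that contains a regular element.
\end{lemma}

\begin{proof}
By \eqref{e:Ch} and linearity, $\Ch^u(\cL)=\tau_u(P)e^{\Omega(h)}$ and $\tau_{u\exp y}(P)=\tau_u(P)e^{-h(y,\xi_P)}$.

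By Serre duality, $\nu^\vee=R\Gamma_\Sigma(\sE(\g/\ft)\otimes K)$. The summand on which $u$ acts by $a\neq1$ has Chern character
\[ \deg P(\g_a)+(\sg-1)\dim\g_a-\Omega(h_{\g_a}), \]
with no terms of higher degree. It therefore contributes to $\Ch^u\lambda_{-1}(\nu^\vee)$ the factor
\[ (1-a)^{\deg P(\g_a)+(\sg-1)\dim\g_a}\exp\Big(\frac a{1-a}\Omega(h_{\g_a})\Big). \]
Now $h_{\g_a}=h_{\g_{1/a}}$ on $\ft$, and $\frac a{1-a}+\frac{a^{-1}}{1-a^{-1}}=-1$. The product over $a$ is thus
\[ \kappa_u(P)^{-1}D(u)^{\sg-1}e^{-\Omega(h_\g/2)}. \]
Together with \eqref{e:Ch}, this proves \eqref{e:integrand}.

For \eqref{e:character}, decompose $\g/\ft$ according to the characters $\mu$ of $\wh S^\rho$. Let $d_\mu=-d_{\mu^{-1}}$ be the degrees of the associated bundles. Then $\kappa_u(P)=\prod(-\mu(u))^{-d_\mu}$, the product being over unordered pairs $\{\mu,\mu^{-1}\}$ with $\mu\neq\mu^{-1}$. Its logarithmic derivative in the direction $y$ is $-\frac12\sum_\mu d_\mu\mu(y)=-\frac12h_\g(y,\xi_P)$.
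\end{proof}

\begin{proposition}\label{p:loc}
There is an integer $r$ such that, for every $\phi\in D^r\cR$ supported on $[C]$,
\[ I(\phi)=\frac1{|W|}\sum_{\rho\ \mathrm{regular}}\ \sum_{P\in\cT_\rho}w(P)\int_{S^\rho_\cp}du\ \phi(u)\int_{A_P}\frac{\Ch^u(\sF)}{\Ch^u\lambda_{-1}(\nu^\vee)}. \]
The integrand is a regular function of $u$, understood to be zero on the components of $S^\rho$ that contain no regular element.
\end{proposition}

\begin{proof}
Let $r\geq\sg$ be an exponent that works in Lemma \ref{l:GIT} for all centers. Fix $\fZ$, and let $\nu_P$ be the normal bundle of $Y_P$ in $Y_\fZ$. In the notation of that lemma, the self-intersection formula gives $\lambda_{-1}(\nu_P^\vee)F'=\wh D^rF$ on $Y_P$. At a regular $u$, the class $\Ch^u\lambda_{-1}(\nu_P^\vee)$ is invertible. The coset $S^\rho_\cp$ has measure $[\wh S:T]^{-1}$ in $\wh S^\rho_\cp$. So Lemma \ref{l:GIT} and \eqref{e:RR} give, for every $F$,
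\begin{equation}\label{e:center}
\chi(\fZ,\phi F)=\frac1{|W|}\sum_{Y_P\subset Y_\fZ}\int_{S^\rho_\cp}du\int_{A_P}\frac{\phi(u)D(u)\Ch^u(F)}{\Ch^u\lambda_{-1}(\nu_P^\vee)}.
\end{equation}
The integrand is a regular function of $u$, and it vanishes at singular elements.

Let $\Psi$ be this integrand for $F=\sF$. Apply \eqref{e:center} to the product of $\sF$ with each weight space of $e_\fZ$, and add the results. On a component of $S^\rho$, the integrands add up to the expansion, in decreasing $\xi_P$-weights, of the rational function
\[ \Psi\big/\Ch^u\lambda_{-1}(\nu_+^\vee+\nu_-^\vee). \]
Comparing tangent complexes gives $\nu_P+\nu_++\nu_-=\nu+\g/\ft$. So this function equals $\phi\Ch^u(\sF)/\Ch^u\lambda_{-1}(\nu^\vee)$. By Lemma \ref{l:integrand} it is regular, since $r\geq\sg$. It therefore coincides with its expansion. Now sum over $\fZ$, using \eqref{e:nonab} and Lemma \ref{l:fixed}.
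\end{proof}

\section{The fixed point formula}

\subsection{The volume of the fixed point locus}
Fix a regular $\rho$. Let $q_1=|\pi_0(T^\rho)|$, and let $q_2$ be the order of the torsion subgroup of $\Lambda_\rho$. Let $\bar\Lambda\subset\ft^\rho$ be the projection of $\Lambda$. For a $\rho$-invariant symmetric form $Q$ on $\ft$, let $d(Q)$ be the determinant of the pairing $Q\colon\Lambda^\rho\times\bar\Lambda\to\bC$, computed in bases with the same orientation.

\begin{lemma}\label{l:volume}
If $Q$ is non-degenerate, then
\[ \int_{A_P}e^{\Omega(Q)}=\frac{q_1}{q_2}\,d(Q)\,{\det}_\Lambda(Q)^{\sg-1}. \]
\end{lemma}

\begin{proof}
Both sides are rational functions of $Q$, so we may assume that $Q$ is integral and positive definite. Let $d_i$ be the absolute value of the determinant of
\[ Q_i\colon H^i(\Sigma;\ul\Lambda)\to H^i(\Sigma;\ul\Lambda^*) \]
modulo torsion. Then $d_0=d_2=d(Q)$. The class $\Omega(Q)$ is a polarization, as one sees by mapping $A_P$ to the variety of $T$-bundles on the cover. By Poincar\'e duality, its determinant on $H_1(A_P;\bZ)$ is $d_1$. So the integral equals $d_1^{1/2}$.

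The torsion subgroups of $H^i(\Sigma;\ul\Lambda)$ have orders $1,q_1,q_2$ for $i=0,1,2$. By duality, those of $H^i(\Sigma;\ul\Lambda^*)$ have orders $1,q_2,q_1$. The ratios $|\operatorname{coker}Q_i|/|\ker Q_i|$ are therefore
\[ d(Q),\qquad d_1q_2/q_1,\qquad d(Q)q_1/q_2. \]
By the long exact sequence, their alternating product is the multiplicative Euler characteristic of the finite local system $\ul\Lambda^*/Q\ul\Lambda$. This is $\det_\Lambda(Q)^{2-2\sg}$. Solving for $d_1$ proves the lemma.
\end{proof}

\subsection{The formula for $\sE^\Sigma V$}
\begin{theorem}\label{t:general}
Let $G_\cp$ be a compact Lie group, and let $(\cL,w)$ be periodic with $\ell$ positive definite. Then $Z_f=0$ for all but finitely many regular conjugacy classes $f$, and
\[ \ind_w(\sF)=\sum_fZ_f\,\Theta_t(f)^{1-\sg}\prod_{j=1}^b\Tr_{U_j}(f_t). \]
\end{theorem}

\begin{proof}
First let $\phi\in D^r\cR$ be supported on $[C]$, where $r\geq n+\sg$ is as in Proposition \ref{p:loc}. Fix a regular $\rho$, and a connected component $X$ of $S^\rho_\cp$ that contains a regular element. It has measure $1/q_1$ in $S^\rho_\cp$. Put $Q_u=\ell-tH_V(u)$ and
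\[ \Xi(u)=\phi(u)\Big(\frac{D(u)}{\det_\Lambda Q_u}\Big)^{1-\sg}\prod_j\Tr_{U_j}(u). \]
By Lemmas \ref{l:integrand} and \ref{l:volume}, the contribution of $(\rho,X)$ to $|W|\,I(\phi)$ is
\begin{equation}\label{e:contribution}
\frac1{q_2}\sum_{P\in\cT_\rho}\int_X\Xi(u)\,\epsilon_u(P)\,e^{t\Tr_V(u\xi_P)}\,d(Q_u)\,du,
\end{equation}
where $du$ is now the probability measure on $X$.

For $u\in X$ the gradient $\nabla\Tr_V(u)$ lies in $\ft^\rho$. Make the formal change of variables $u'=u\exp(-t\nabla\Tr_V(u))$. Its inverse is $u=u'_t$, and its Jacobian is $d(Q_u)/d(\ell)$. The change of variables formula holds to all orders in $t$, by Stokes' theorem. By \eqref{e:character}, $\epsilon_u(P)e^{t\Tr_V(u\xi_P)}=\epsilon_{u'}(P)$. So \eqref{e:contribution} equals
\begin{equation}\label{e:contribution2}
\frac{d(\ell)}{q_2}\sum_{P\in\cT_\rho}\int_X\Xi(u_t)\,\epsilon_u(P)\,du.
\end{equation}

Choose $\Lambda'$ as in the definition of periodicity, for one regular point of $X$. We may take it to be torsion-free. Consider a $\Lambda'$-orbit on which $\epsilon$ is non-zero, and a point $P_0$ of it. By \eqref{e:character},
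\[ \epsilon_u(P_0(\gamma))=\epsilon_u(P_0)\,\beta(u)(\gamma),\qquad\gamma\in\Lambda', \]
for a map $\beta\colon X\to\Hom(\Lambda',U(1))$. This map is a covering of degree
\[ d(\ell)\,[\bar\Lambda:\Lambda']=d(\ell)\,[\Lambda_\rho:\Lambda']/q_2. \]
By Fourier inversion, the sum of the integrals over this orbit is
\[ \frac1{\deg\beta}\sum_{\beta(u)=1}\Xi(u_t)\,\epsilon_u(P_0). \]
The mean of $\epsilon_u$ over the orbit is $\epsilon_u(P_0)$ if $\beta(u)=1$, and is zero otherwise. Adding over the $[\Lambda_\rho:\Lambda']$ orbits, we find that \eqref{e:contribution2} equals
\[ \sum_{u\in X}\Xi(u_t)\mean_{P\in\cT_\rho}\epsilon_u(P). \]
Only finitely many of these means are non-zero. There are finitely many triples $(C,\rho,X)$, so the finiteness assertion follows.

If $u$ is singular, then $D(u_t)$ is divisible by $t$, so $\Xi(u_t)=0$ by the choice of $r$. If $u$ is regular, then $u\in S^\rho$ exactly when $\rho$ takes values in $\Gamma_u$, and the $W$-orbit of $u$ has $|W|/|\Gamma_u|$ elements. Summing over $\rho$, $X$ and $[C]$ gives $I(\phi)=J(\phi)$ for all $\phi\in D^r\cR$, where
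\[ J(\phi)=\sum_fZ_f\,\Theta_t(f)^{1-\sg}\,\phi(f_t)\prod_j\Tr_{U_j}(f_t). \]

It remains to remove the factor $D^r$. By Proposition \ref{p:regular} we can write $1=a+D^ra'$ with $a\in\Ann(I)$. The image of $\cR$ under evaluation at the finitely many $f_t$ with $Z_f\neq0$ is a finite dimensional algebra, and $D$ is invertible in it. So there is $\phi\in D^r\cR$ with $\phi(f_t)=1$ for all these $f$. Then $J(a)=J(a\phi)=I(a\phi)=0$, and
\[ I(1)=I(D^ra')=J(D^ra')=J(1). \]
Since $n$ was arbitrary, the theorem follows.
\end{proof}

Theorems \ref{t:main} and \ref{t:component} follow from Theorem \ref{t:general} and parts (i) and (ii) of Lemma \ref{l:periodic}. The set $\cF$ is finite because it consists of the classes at which the mean for trivial $\rho$ is non-zero. The proof is unchanged if $tV$ is replaced by $t_1V_1+\cdots+t_sV_s$, so it covers all products of even Atiyah-Bott classes.

\subsection{The formula for general classes}
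Let $V'_1,\dots,V'_m$ be representations of $G$. Take the direct image of $\sF\otimes(\sE V'_1\boxtimes\cdots\boxtimes\sE V'_m)$ along $\fM\times\Sigma^m\to\Sigma^m$, with the components of $\fM$ weighted by $w$. Let $\ind_w(\sF;V'_1,\dots,V'_m)$ be the part of its Chern character that lies in $H^1(\Sigma)^{\otimes m}$. Following \cite{TW}, the index of the product of $\sF$ with the odd classes $\sE^{C_i}V'_i$ is defined by integrating this over the product of the closed curves $C_i$.

Let $\Delta_{ij}$ be the $H^1\otimes H^1$ component of the class of the diagonal in the $i$-th and $j$-th factors of $\Sigma^m$. Put
\[ \alpha(u)=\sum\ \prod_{\{i,j\}}Q_u^{-1}\big(d\Tr_{V'_i}(u),\,d\Tr_{V'_j}(u)\big)\,\Delta_{ij},\qquad Q_u=\ell-tH_V(u). \]
The sum runs over the partitions of $\{1,\dots,m\}$ into pairs, and $d\Tr_{V'}(u)$ is the covector $y\mapsto\Tr_{V'}(uy)$.

\begin{theorem}\label{t:odd}
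Under the hypotheses of Theorem \ref{t:general},
\[ \ind_w(\sF;V'_1,\dots,V'_m)=\sum_fZ_f\,\Theta_t(f)^{1-\sg}\,\alpha(f_t)\prod_{j=1}^b\Tr_{U_j}(f_t). \]
\end{theorem}

\begin{proof}
We repeat the argument over the base $\Sigma^m$, with the functional just defined in place of the Euler characteristic. The estimate \eqref{e:weights} is unchanged, and (HN3) holds relative to a base. Lemma \ref{l:GIT} is applied to $Y_\fZ\times\Sigma^m$. Serre's theorems and quasi-polynomiality hold equally for the Chern character of the direct image to $\Sigma^m$.

In Lemma \ref{l:Hecke}, the bundle $\sE V'_i$ differs from a pullback along $p$ by a sheaf supported over $x\in\Sigma$. Such terms give classes pushed forward from the divisor in $\Sigma^m$ where the $i$-th coordinate is $x$. They have no component in $H^1(\Sigma)^{\otimes m}$, so the lemma holds as stated.

On $A_P$, the integrand acquires the factor $\prod_i\langle d\Tr_{V'_i}(u),\zeta_i\rangle$, where $\zeta_i$ is $\zeta$ on the $i$-th copy of $\Sigma$. The covectors are $\rho$-invariant. They therefore involve only the summand $H^1(\Sigma)\otimes\ft^\rho$ of $H^1(\Sigma;\ul\ft)$, which is orthogonal to its complement $H^1(\Sigma;\ul\ft_1)$.

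Choose a symplectic basis $a^s,b^s$ of $H^1(\Sigma)$ and an orthogonal basis of $\ft^\rho$. The Gaussian integral then factors into blocks of rank two. In one block $\zeta=a'a^s+b'b^s$ with $a',b'\in H^1(A_P)$, and $\Omega(Q)=Q\,a'b'$, while
\[ \zeta_i\zeta_j=a'b'\,(b^s_ia^s_j-a^s_ib^s_j). \]
The sum over $s$ of the bracketed classes is $\Delta_{ij}$. By Wick's formula, the integral in Lemma \ref{l:volume} is multiplied by $\alpha(u)$. This factor is regular in $u$ and is independent of $\rho$ and $P$, so it can be absorbed into $\Xi$.
\end{proof}

In case (iii) of Lemma \ref{l:periodic}, this is the formula of Teleman and Woodward.

\subsection{Moduli spaces of flat connections}\label{s:flat}
Let $\fM^0\subset\fM$ be the open substack of semistable bundles of slope zero. Its moduli space is the space of flat $G_\cp$-connections on $\Sigma$. Let $\sE$ be a fixed product of even Atiyah-Bott classes, and suppose that $h$ is positive definite. The non-zero slopes are bounded away from $0$. So \eqref{e:weights} shows that for $k\gg0$ only $\fM^0$ contributes to the index of $\cL^k\otimes\sE$. Theorems \ref{t:main} and \ref{t:component} thus compute the index on $\fM^0$ for large $k$. That index is quasi-polynomial in $k$, so it is determined for all $k$.

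There is a similar statement with marked points. Let $G$ be connected and simple, with any fundamental group. Let $\cL$ have positive level $h$ on a component $\fN$. Let $a_1,\dots,a_b$ be rational points of the fundamental alcove, none of them in the far wall. Let $\fN_a\to\fN$ be the stack of bundles with a reduction of the fiber at each $x_j$ to the parabolic subgroup of $a_j$.

Let $k$ range over the positive integers for which every $\lambda_j=kh(a_j,\cdot)$ is a weight of $G$. The Borel-Weil construction gives a line bundle $\cL_{k,a}$ on $\fN_a$ with direct image $\cL^k\otimes\bigotimes_j\sE^{x_j}V_{\lambda_j}^*$. Let $\fN_a^{\mathrm{ss}}$ be its semistable locus. For simply connected $G$, the moduli space of $\fN_a^{\mathrm{ss}}$ is the algebraic model of the symplectic quotient considered in \cite{L2}.

\begin{corollary}
Fix $m\geq0$. For $k\gg0$, the number $\chi(\fN_a^{\mathrm{ss}},\cL_{k,a}\otimes(\sE^\Sigma V)^{\otimes m})$ is $m!$ times the coefficient of $t^m$ in
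\[ \sum_fZ_f\,\Theta_t(f)^{1-\sg}\prod_{j=1}^b\Tr_{V_{\lambda_j}^*}(f_t), \]
where $Z_f$, $\Theta_t$ and $f_t$ are formed using $\cL^k$ on $\fN$.
\end{corollary}

\begin{proof}
By Theorem \ref{t:component}, the sum computes the index on $\fN_a$. This stack has a well-ordered $\Theta$-stratification with open stratum $\fN_a^{\mathrm{ss}}$, ordered by the normalized weight of the polarization; see \cite[Section 9]{Te} and \cite[Section 8]{AHH}. Scale the destabilizing cocharacters to have norm one. By well-ordering, there is $\delta_0>0$ such that $\cL_{k,a}$ has weight at most $-k\delta_0$ on every unstable center. The weights of $(\sE^\Sigma V)^{\otimes m}$ are bounded, and those of $e_\fZ$ are negative. So for $k\gg0$ the unstable strata do not contribute.
\end{proof}

\end{document}
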